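\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand\Hess{\operatorname{Hess}}
\newcommand\Hilb{\operatorname{Hilb}}
\newcommand\Ann{\operatorname{Ann}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\LL{\mathcal{L}}

\begin{document}
\title[Lefschetz property for modular geometric lattices]
{A short proof of the Lefschetz property for modular geometric lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give an elementary proof of the theorem of Maeno and Numata that the
Gorenstein algebra associated to a vector space lattice, or to any modular
geometric lattice, has a basis indexed by the lattice and has the strong
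Lefschetz property. The proof is an induction by intersection with a
hyperplane. It needs neither the classification of modular geometric lattices
nor Hodge theory.
\end{abstract}
\maketitle

\section*{Introduction}
A finite ranked poset has the {\em Sperner property} if no antichain is larger
than its largest level. Since the work of Stanley \cite{S1}, a standard way to
establish this has been to make the poset a basis of a graded algebra with the
strong Lefschetz property. Maeno and Numata \cite{MN} attached a Gorenstein
algebra $A_M$ to the basis generating polynomial $\Phi_M$ of a matroid $M.$
Their main theorem \cite[Theorem 4.2]{MN} says that for the matroid $M(q,n)$ of
$\PP^{n-1}(\FF_q)$ the higher Hessians of $\Phi_M,$ indexed by the flats, do not
vanish. It follows that the flats give a basis of $A_M,$ that $A_M$ has the
strong Lefschetz property, and that the lattice of flats has the Sperner
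property. They extended these conclusions to all modular geometric lattices
\cite[Theorem 5.7, Corollary 5.8]{MN}. Some hypothesis on $M$ is necessary for
the Lefschetz property, as Takahashi \cite{Ta} has shown.

We know of two earlier routes to these results. The first, taken in \cite{MN},
decomposes a modular geometric lattice into Boolean lattices, vector space
lattices and projective planes by the fundamental theorem of projective
geometry. Each kind of factor gets its own argument, and the Lefschetz property
must then be carried over to tensor products. For the vector space factors one
may also use Kantor's theorem \cite{Ka} (see \cite{NSW}) or the eigenvalues of
the $q$-Kneser graphs \cite{FW}, \cite{LW}, but the other steps remain. The
second route combines the M\"obius inversion argument of Dowling and Wilson
\cite{DW} with the hard Lefschetz theorem for the intersection cohomology of a
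matroid \cite{HW}, \cite{BHMPW1}. It gives much more, at the cost of a long
development of Hodge theory.

In this paper we treat all modular geometric lattices at once, using only linear
algebra and the first properties of flats. The point is that modularity makes
intersection with a hyperplane $W$ an operator of degree $-1$ which commutes
with multiplication by the elements of $W.$ This operator sends the kernel of a
Lefschetz map into the kernels of Lefschetz maps for flats of corank one and
two, and these kernels vanish by induction. The only other ingredient is a short
lemma on atoms and coatoms, whose dual gives the Gorenstein property. No
coordinates, group actions, M\"obius functions or Gr\"obner bases enter.

The complete proof consists of Section \ref{prelim}, which is formal, and
Section \ref{modular} up to Theorem \ref{main}. Section \ref{vector} is not used
in it. There we record, for the reader who wants only $M(q,n),$ a direct argument
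of a few lines which also recovers the particular Lefschetz element found in
\cite{MN}.

\section{Matroids and Gorenstein algebras} \label{prelim}
In this section we fix the notation and reduce the results of \cite{MN} to two
injectivity statements. Let $k$ be a field of characteristic zero, and let $M$
be a matroid of rank $n$ on a finite set $E,$ with rank function $r$ and closure
$\sigma.$ Its flats form a geometric lattice $\LL(M)$ with meet $F\cap G$ and
join $F\vee G=\sigma(F\cup G).$ We write $F\vee e$ for $\sigma(F\cup\{e\})$ and
$\LL_l$ for the set of flats of rank $l.$ The flats of rank $n-1$ are the
{\em hyperplanes}. Recall that every flat is an intersection of hyperplanes and
that intervals of geometric lattices are geometric (see e.g. \cite{Ox}).

\begin{dfn}
Put $\partial_e:=\partial/\partial x_e$ and $Q:=k[\partial_e \mid e\in E].$
For $S\subset E,$ put $x_S:=\prod_{e\in S}x_e$ and
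$\partial^S:=\prod_{e\in S}\partial_e.$ Following \cite{MN}, define
\[ \Phi_M:=\sum_{B \textrm{ basis of } M}x_B, \qquad A_M:=Q/\Ann\Phi_M . \]
Let $J_M\subset Q$ be the ideal generated by all $\partial_e^2,$ all
$\partial^S$ with $S$ dependent, and all $\partial^I-\partial^{I'}$ with $I,I'$
independent and $\sigma(I)=\sigma(I').$ Choose a basis $I_F$ of each flat $F.$
For $0\leq l\leq n/2,$ the {\em $l$-th Hessian} is
\[ \Hess^{(l)}\Phi_M:=
\det\left(\partial^{I_F}\partial^{I_G}\Phi_M\right)_{F,G\in\LL_l}. \]
\end{dfn}

\begin{dfn}
Let $A=\oplus_{d=0}^nA_d$ be a finite-dimensional commutative graded algebra
with $A_0=k$ and $A_n\neq0.$ It is {\em Gorenstein} if its socle, the
annihilator of $\oplus_{d>0}A_d,$ is one-dimensional. It has the {\em strong
Lefschetz property} if for some $\ell\in A_1,$ called a {\em Lefschetz element},
all the maps $\times\ell^{n-2l}:A_l\to A_{n-l},$ $0\leq l\leq n/2,$ are
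bijective.
\end{dfn}

\begin{dfn} (See \cite{HW}.)
The {\em graded M\"obius algebra} $H=\oplus_{d=0}^nH_d$ has a $k$-basis
$\{y_F\}_{F\in\LL(M)},$ where $y_F$ has degree $r(F),$ and the multiplication
\[ y_Fy_G:=\begin{cases}
y_{F\vee G}, & \textrm{if $r(F\vee G)=r(F)+r(G),$}\\
0, & \textrm{otherwise.}
\end{cases} \]
It is associative by the submodularity of $r.$ We denote by
$\varepsilon(\alpha)$ the coefficient of $y_E$ in $\alpha.$
\end{dfn}

Put $y_e:=y_{\sigma(\{e\})},$ or $y_e:=0$ if $e$ is a loop. Then $y_e^2=0,$ and
$y_ey_F$ equals $y_{F\vee e}$ for $e\notin F$ and $0$ for $e\in F.$ Over the
field $K:=k(x_e\mid e\in E)$ we have the generic linear form
\[ L:=\sum_{e\in E}x_ey_e\in K\otimes H. \]
Let $\varphi\mapsto\bar\varphi$ be the homomorphism $Q\to H$ sending
$\partial_e$ to $y_e.$ The following lemma is standard (cf. \cite{MN},
\cite{MW}).

\begin{lem} \label{formula}
$(1)$ This homomorphism induces an isomorphism $Q/J_M\cong H.$ \\
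$(2)$ For $\varphi\in Q$ homogeneous of degree $d\leq n,$ we have
\[ \varphi\,\Phi_M
=\sum_{\# S=n-d}\varepsilon\Big(\bar\varphi\prod_{e\in S}y_e\Big)x_S
=\frac{\varepsilon(\bar\varphi L^{n-d})}{(n-d)!}. \]
\end{lem}

\begin{proof}
The monomial $\partial^I$ with $I$ independent is sent to $y_{\sigma(I)},$ and
all other monomials are sent to zero. Hence $J_M$ lies in the kernel. The
monomials $\partial^{I_F}$ span $Q/J_M$ and are sent to the basis $\{y_F\},$
which proves (1). For a monomial $\varphi,$ the first two expressions in (2) are
both the sum of the $x_S$ such that $\varphi\,\partial^S=\partial^B$ for a basis
$B$ of $M.$ The last equality follows from $y_e^2=0.$
\end{proof}

By (2), the matrix defining $\Hess^{(l)}\Phi_M$ represents, up to the factor
$(n-2l)!,$ the composite
\begin{equation} \label{composite}
K\otimes H_l\xrightarrow{\ \times L^{n-2l}\ }K\otimes H_{n-l}
\longrightarrow K\otimes H_l^*,
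\end{equation}
where the second map is given by the pairing $\varepsilon(\alpha\beta).$
Accordingly, we consider two conditions on $M.$
\begin{itemize}
\item[(G)] For $0\leq d\leq n,$ no non-zero element of $H_d$ is annihilated by
$H_{n-d}.$
\item[(L)] For $0\leq l\leq n/2,$ the map $\times L^{n-2l}$ is injective on
$K\otimes H_l.$
\end{itemize}
Condition (G) holds if and only if the socle of $H$ is $H_n,$ that is, $H$ is
Gorenstein. Indeed, (G) excludes socle elements of degree less than $n.$
Conversely, if there are none, a non-zero homogeneous element can be multiplied
by suitable $y_e$'s, one at a time, until it becomes a non-zero element of
$H_n.$

\begin{prop} \label{reduction}
Suppose that $M$ satisfies {\rm (G)} and {\rm (L)}. \\
$(1)$ For $0\leq l\leq n/2,$ the polynomial $\Hess^{(l)}\Phi_M$ is non-zero. \\
$(2)$ We have $\Ann\Phi_M=J_M$ and $\Hilb(A_M,t)=\sum_l(\#\LL_l)t^l.$ \\
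$(3)$ The algebra $A_M$ has the strong Lefschetz property. \\
$(4)$ The lattice $\LL(M)$ has the Sperner property.
\end{prop}

\begin{proof}
Both maps in \eqref{composite} are injective, and the outer spaces have the same
dimension. So both are bijective, and (1) follows. By Lemma \ref{formula} (2)
and (G), a homogeneous $\varphi$ of degree at most $n$ annihilates $\Phi_M$
exactly when $\bar\varphi=0.$ The same is trivially true in higher degrees. This
gives (2) and $A_M\cong H.$ To get (3), specialize $L$ at a point of $k^E$ where
none of the Hessians vanishes.

The deduction of (4) is that of \cite{S1}. Put $h:=[n/2].$ For a Lefschetz
element $\ell,$ the map $\times\ell:H_i\to H_{i+1}$ is injective for $i<h$ and
surjective for $i\geq h.$ Its matrix is supported on the pairs $F\subset G.$
A non-zero term of a non-zero maximal minor therefore matches, along inclusions,
$\LL_i$ into $\LL_{i+1}$ for $i<h,$ and $\LL_{i+1}$ into $\LL_i$ for $i\geq h.$
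These matchings partition $\LL(M)$ into $\#\LL_h$ chains, and an antichain meets
each chain at most once.
\end{proof}

\section{Vector space lattice} \label{vector}
Let $M(q,n)$ be the matroid of linear independence on $\PP^{n-1}(\FF_q).$ We
identify its flats with the subspaces of $\FF_q^n.$ The argument of this section
is a condensed variant of the method of Frankl and Wilson \cite{FW}. Its first
step is one of their identities for disjointness matrices. Its second step
replaces their inversion formula, and no eigenvalue is computed.

\begin{thm} \label{vs}
For $0\leq l\leq n/2,$ the polynomial $\Hess^{(l)}\Phi_{M(q,n)}$ does not vanish
at $x=(1,\ldots,1).$
\end{thm}

\begin{proof}
At this point the $(F,G)$-entry of the matrix is zero if $F\cap G\neq0.$
Otherwise it is the number of bases containing $I_F\cup I_G,$ which is a
positive constant by the action of $GL_n(\FF_q).$ Suppose that
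$(c_F)_{F\in\LL_l}$ is a non-zero vector in the kernel. For a subspace $Z,$ put
\[ t(Z):=\sum_{F\cap Z=0}c_F, \qquad s(Z):=\sum_{F\supset Z}c_F. \]
Then $t(G)=0$ and $s(G)=c_G$ for $G\in\LL_l.$ Choose $Z$ with $s(Z)\neq0$ of the
least possible dimension $d\leq l.$

For $F\in\LL_l$ with $F\cap Z=0,$ let $N$ be the number of $G\in\LL_l$ with
$G\supset Z$ and $F\cap G=0.$ It does not depend on $F,$ by the action of the
stabilizer of $Z,$ and it is positive since $2l\leq n.$ From
$Nt(Z)=\sum_{G\in\LL_l,\,G\supset Z}t(G)$ we get $t(Z)=0.$

On the other hand, counting the $j$-tuples of vectors of $F\cap Z$ gives
\[ \sum_Fc_F\,\big(\#(F\cap Z)\big)^j
=\sum_{v_1,\ldots,v_j\in Z}s(\langle v_1,\ldots,v_j\rangle). \]
This is zero for $0\leq j<d$ and a positive multiple of $s(Z)$ for $j=d.$ Hence
\[ 0\neq\sum_Fc_F\prod_{i=1}^d\big(\#(F\cap Z)-q^i\big)
=t(Z)\prod_{i=1}^d(1-q^i), \]
which is a contradiction.
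\end{proof}

\begin{cor}
The conclusions of Proposition \ref{reduction} hold for $M(q,n),$ with
$\#\LL_l=\binom{n}{l}_q,$ and $\sum_e\partial_e$ is a Lefschetz element of
$A_{M(q,n)}.$
\end{cor}

\begin{proof}
The three spaces in \eqref{composite} have the same dimension. By Theorem
\ref{vs}, both maps are bijective, and remain so at $x=(1,\ldots,1).$
\end{proof}

\section{Modular geometric lattice} \label{modular}
We now prove (G) and (L) whenever $\LL(M)$ is {\em modular}, which means that
\[ r(F)+r(G)=r(F\cap G)+r(F\vee G) \]
for all flats $F,G.$ Both proofs use the following form of the classical fact
that the incidence matrix of points and hyperplanes has full rank
(cf. \cite{BK}, \cite{Gr}, \cite{DW}).

\begin{lem} \label{atoms}
Let $c$ be a function on the atoms of a finite geometric lattice, with values in
a field of characteristic zero. If $\sum_{p\not\leq X}c(p)=0$ for every coatom
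$X,$ then $c=0.$
\end{lem}

\begin{proof}
Put $t(X):=\sum_{p\not\leq X}c(p)$ for every element $X.$ It vanishes at
$\hat1$ and at the coatoms. Any other $X$ is covered by elements
$Y_1,\ldots,Y_d,$ and each atom $p\not\leq X$ lies below exactly one of them,
namely $X\vee p.$ Thus
\[ t(Y_1)+\cdots+t(Y_d)=(d-1)\,t(X). \]
Here $d\geq2,$ since otherwise $Y_1\neq\hat1$ would lie above all the atoms. By
descending induction $t=0,$ and so $c(p)=t(\hat0)-t(p)=0.$
\end{proof}

The next proposition can also be obtained from \cite{DW}. See \cite{BHMPW2} for
related results in arbitrary characteristic.

\begin{prop} \label{G}
If $\LL(M)$ is modular, then $M$ satisfies {\rm (G)}.
\end{prop}

\begin{proof}
Let $\alpha=\sum_Fc_Fy_F\in H_d$ with $d<n$ belong to the socle, and let
$X\in\LL_{d+1}.$ For each atom $p\subset X,$ the coefficient of $y_X$ in
$y_p\alpha$ is
\[ \sum_{F\in\LL_d,\ F\subset X,\ p\not\subset F}c_F=0. \]
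The order dual of the interval $[\hat0,X]$ is modular and atomic, hence
geometric. Applying Lemma \ref{atoms} to it, we get $c_F=0$ for all
$F\subset X.$ Every $F\in\LL_d$ lies in some such $X,$ so $\alpha=0.$
\end{proof}

Assume that $\LL(M)$ is modular of rank $n\geq1.$ Fix a hyperplane $W$ and an
element $e\notin W.$ By modularity,
\begin{equation} \label{cut}
r(F\cap W)=r(F)-1 \quad\textrm{for every flat $F\not\subset W.$}
\end{equation}
For a flat $X,$ let $H(X)\subset K\otimes H$ be the subalgebra spanned over $K$
by the $y_F$ with $F\subset X,$ and put $L_X:=\sum_{g\in X}x_gy_g.$ Define a
$K$-linear map $\pi_X:H(E)\to H(X\cap W)$ of degree $-1$ by
\[ \pi_X(y_F):=\begin{cases}
y_{F\cap W}, & \textrm{if $F\subset X$ and $F\not\subset W,$}\\
0, & \textrm{otherwise.}
\end{cases} \]
We write $\pi$ for $\pi_E.$

\begin{lem} \label{pi}
For $\alpha\in H(E)$ and $\beta\in H(W),$ we have \\
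$(1)$ $\pi_X(L_W\alpha)=L_{X\cap W}\,\pi_X(\alpha),$ so that $\pi$ commutes with
$\times L_W,$ \\
$(2)$ $y_e\,\pi(y_e\alpha)=y_e\alpha$ and $\pi(y_e\beta)=\beta.$
\end{lem}

\begin{proof}
(1) Let $\alpha=y_F.$ Both sides vanish unless $F\subset X$ and
$F\not\subset W.$ In that case they are $\sum_gx_gy_{(F\vee g)\cap W}$ and
$\sum_gx_gy_{(F\cap W)\vee g},$ summed over $g\in(X\cap W)\setminus F.$ The
flats $(F\cap W)\vee g\subset(F\vee g)\cap W$ both have rank $r(F)$ by
\eqref{cut}, so they are equal.

(2) The same comparison of ranks gives $(F\cap W)\vee e=F$ for flats $F\ni e,$
and $(G\vee e)\cap W=G$ for flats $G\subset W.$ Since $y_e\alpha$ is a linear
combination of the $y_F$ with $F\ni e,$ the two identities follow.
\end{proof}

\begin{prop} \label{L}
If $\LL(M)$ is modular, then $M$ satisfies {\rm (L)}.
\end{prop}

\begin{proof}
We use induction on $n.$ Put $m:=n-2l.$ There is nothing to prove for $m=0,$ so
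let $m\geq1.$ The restriction of $M$ to a flat $T\neq E$ has a modular lattice
of flats. By the induction hypothesis and extension of scalars,
\begin{equation} \label{ind}
\textrm{$\times L_T^{\,r(T)-2i}$ is injective on $H(T)_i$ whenever
$2i\leq r(T).$}
\end{equation}
This includes the trivial case $i=-1.$

Take $W$ and $e$ as above, and put $u:=L_W.$ The element $u+y_e$ is obtained
from $L$ by setting $x_e=1$ and $x_f=0$ for $f\notin W\cup\{e\}.$ Specialization
cannot increase the rank of a polynomial matrix, so it suffices to show that
$\times(u+y_e)^m$ is injective on $H(E)_l.$ Suppose that
$\alpha=\sum_Fc_Fy_F\in H(E)_l$ satisfies
\begin{equation} \label{kernel}
(u+y_e)^m\alpha=u^m\alpha+mu^{m-1}y_e\alpha=0.
\end{equation}

{\em Step 1.} Multiplying \eqref{kernel} by $u-my_e,$ we get $u^{m+1}\alpha=0.$
Hence $u^{m+1}\pi(\alpha)=0$ by Lemma \ref{pi} (1), and \eqref{ind} with
$(T,i)=(W,l-1)$ gives $\pi(\alpha)=0.$ Applying $\pi$ to \eqref{kernel}, we now
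get $u^{m-1}\pi(y_e\alpha)=0,$ and \eqref{ind} with $(T,i)=(W,l)$ gives
$\pi(y_e\alpha)=0.$ Thus $y_e\alpha=0$ by Lemma \ref{pi} (2), and \eqref{kernel}
becomes $u^m\alpha=0.$

{\em Step 2.} Let $X\neq W$ be a hyperplane. Then $r(X\cap W)=n-2,$ and
\[ L_{X\cap W}^m\,\pi_X(\alpha)=\pi_X(u^m\alpha)=0. \]
So \eqref{ind} with $(T,i)=(X\cap W,l-1)$ gives $\pi_X(\alpha)=0.$ This also
holds for $X=W,$ because $\pi_W=0.$

{\em Step 3.} Let $F_0\in\LL_l$ with $F_0\not\subset W,$ and put
$G:=F_0\cap W.$ On the atoms $F$ of the interval $[G,E],$ define $c(F):=c_F$ if
$F\not\subset W,$ and $c(F):=0$ otherwise. For a coatom $X$ of $[G,E],$ the sum
$\sum_{F\not\subset X}c(F)$ is the coefficient of $y_G$ in
$\pi(\alpha)-\pi_X(\alpha),$ which is zero. Lemma \ref{atoms} gives
$c_{F_0}=0.$ Therefore $\alpha\in H(W),$ and $\alpha=\pi(y_e\alpha)=0.$
\end{proof}

Propositions \ref{reduction}, \ref{G} and \ref{L} together give the theorem of
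Maeno and Numata.

\begin{thm} \label{main}
Let $M$ be a matroid of rank $n$ such that $\LL(M)$ is modular, for instance
$M=M(q,n).$ Then $\Hess^{(l)}\Phi_M\neq0$ for $0\leq l\leq n/2,$ and
$\Ann\Phi_M=J_M.$ The algebra $A_M=Q/J_M$ is Gorenstein with Hilbert series
$\sum_l(\#\LL_l)t^l,$ and it has the strong Lefschetz property. The lattice
$\LL(M)$ has the Sperner property.
\end{thm}

\begin{rem}
Step 1 is modeled on the familiar proof that the strong Lefschetz property
passes from an algebra $A$ to $A[y]/(y^2)$ (see \cite{HMMNWW}, and \cite{PT} for
the Boolean lattice), with $\pi$ in the role of $\partial/\partial y.$ Steps 2
and 3 deal with the fact that $H(E)$ is in general much larger than
$H(W)[y_e].$
\end{rem}

\begin{rem}
The proof of Proposition \ref{L} needs only one hyperplane satisfying
\eqref{cut} in the restriction of $M$ to each flat of positive rank. Hence it
proves (L) for all supersolvable geometric lattices \cite{S2}. For arbitrary
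matroids, (L) follows from \cite{BHMPW1}, where the $x_e$ may even be replaced
by any positive rational numbers. Our argument does not give this stronger
result.
\end{rem}

In \cite[Theorem 5.7]{MN} it is also shown, by a theorem of Greene \cite{Gr},
that modularity is necessary for $Q/J_M$ to be Gorenstein. For completeness we
prove this directly.

\begin{thm}
The algebra $Q/J_M$ is Gorenstein exactly when $\LL(M)$ is modular.
\end{thm}

\begin{proof}
By Proposition \ref{G}, it remains to show that (G) implies modularity. We may
assume $n\geq2.$ Let $W$ be a hyperplane. By (G), there is an element
$z=\sum_{p\in\LL_1}c_py_p$ with $zy_W=y_E$ and $zy_X=0$ for all hyperplanes
$X\neq W.$ For an atom $p\not\subset W,$ the element $zy_p$ is annihilated by
$H_{n-2},$ so $zy_p=0.$ Adding its coefficients, we find $c_p=s,$ where
$s:=\sum_{p'\in\LL_1}c_{p'}.$ Since $\sum_{p\not\subset W}c_p=1,$ we have
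$s\neq0.$ If a flat $T$ of rank two contained no atom of $W,$ then for an atom
$p\subset T$ the coefficient of $y_T$ in $zy_p$ would be a positive multiple of
$s.$ Hence no such $T$ exists.

It follows that $r(F\cap W)\geq r(F)-1$ for every flat $F$ and every hyperplane
$W.$ Otherwise a basis of $F\cap W$ could be extended by two elements of $F,$
and their closure would be such a $T.$ Now let $F,G$ be flats and put
$j:=r(F\vee G)-r(G).$ The flat $G$ is the intersection of $F\vee G$ with at most
$j$ hyperplanes. Intersecting $F$ with these one at a time, we obtain
$r(F\cap G)\geq r(F)-j.$ The opposite inequality is submodularity.
\end{proof}

\end{document}
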